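\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\wcF}{\widetilde{\mathcal F}}
\newcommand{\wcG}{\widetilde{\mathcal G}}
\newcommand{\mt}{\widetilde M}

\title[Transverse foliations: a short proof]{Transverse foliations in 3-manifolds and actions on the line \\ \footnotesize A short proof of a theorem of Fenley and Potrie}
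\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG$ be the intersection of two transverse foliations by Gromov hyperbolic leaves in a closed 3-manifold with non solvable fundamental group. Fenley and Potrie proved that $\cG$ is leafwise quasigeodesic exactly when it has Hausdorff leaf space inside every lifted leaf. We give a short proof. From the failure of the quasigeodesic property we build an action of the fundamental group on the line in which no non trivial element has two fixed points. The argument makes no use of Anosov flows, and it needs Gromov hyperbolicity only for the foliation in which the conclusion is drawn.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we consider two transverse foliations $\cF_1,\cF_2$ of a closed 3-manifold $M$, and we ask when the curves of $\cG=\cF_1\cap\cF_2$ measure distance efficiently in the leaves that contain them. Such pairs were studied by Thurston \cite[\S 7]{Thurston} and by Matsumoto and Tsuboi \cite{MT}. The weak foliations of an Anosov flow are the basic example. Others come from partially hyperbolic diffeomorphisms, where this efficiency is what allows a comparison with an Anosov flow \cite{BFP}.

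Write $\wcF_1,\wcF_2,\wcG$ for the lifts to the universal cover $\mt$. For a leaf $L$ of $\wcF_i$, let $d_L$ be its path distance, $\cG_L$ the restriction of $\wcG$ to $L$, and $\cO_L$ the leaf space of $\cG_L$. The foliation $\cF_i$ is \emph{by Gromov hyperbolic leaves} if the leaves of $\wcF_i$ are uniformly quasi-isometric to $\HH^2$. We say that $\cG$ is \emph{uniformly quasigeodesic in $\cF_i$} if there is $Q$ such that, for every $L\in\wcF_i$, every arc of $\cG_L$ with endpoints $a,b$ has length at most $Q\,d_L(a,b)+Q$. Our goal is a short proof of the main result of \cite{FP}.

\begin{teo}[Fenley--Potrie]\label{teo.main}
Suppose that $M$ is a closed 3-manifold with $\pi_1(M)$ not solvable, and that $\cF_1,\cF_2$ are transverse foliations of $M$ by Gromov hyperbolic leaves. Then $\cG$ is uniformly quasigeodesic in both $\cF_1$ and $\cF_2$ if and only if $\cO_L$ is Hausdorff for every leaf $L$ of $\wcF_1$ and of $\wcF_2$.
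\end{teo}

We deduce it from a statement which involves the geometry of only one of the foliations.

\begin{teo}\label{teo.one}
Let $\cF_1,\cF_2$ be transverse, transversely oriented foliations of a closed oriented 3-manifold $M$. Assume that $\cF_1$ is by Gromov hyperbolic leaves, that $\cF_2$ is Reebless, and that $\cO_L$ is Hausdorff for every leaf $L$ of $\wcF_1$ and of $\wcF_2$. Then either $\cG$ is uniformly quasigeodesic in $\cF_1$, or $\pi_1(M)$ is metabelian.
\end{teo}

The second alternative is needed: the weak stable foliations of two suspension Anosov flows can intersect along horocycles \cite[\S 6]{FP}.

The proof in \cite{FP} follows a strategy laid out in \cite{FPt1s}. It shows that rays of $\wcG$ land at infinity, puts a topology on the union of the circles at infinity, and studies the visual measure of distant arcs. When that measure is not small, both foliations are collapsed to weak stable foliations of Anosov flows, and the structure theory of $\RR$-covered Anosov flows finishes the argument. None of these steps is needed here. In exchange, we do not recover the landing theorem of \cite{FP} or its description of the exceptional case. We know of no other proof of Theorem \ref{teo.main}. The later paper \cite{FPph} uses it as an input, and the direct arguments of \cite{BaFP} concern $\RR$-covered Anosov foliations.

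Several ideas below come from earlier work. From \cite{FP} we take the uniform properness of the leaves of $\wcG$ (\S 2.2 there), the use of markers together with leaves of $\wcF_2$ to compare nearby leaves of $\wcF_1$ (\S\S 4 and 8), and the comparison of the directions in which a deck transformation translates two of its fixed leaves (\S 9.2). Our horolike leaves are a weaker version of the bubble leaves of that paper. The construction of markers in \S\ref{ss.closed} and \S\ref{ss.markers} follows the proof by Calegari and Dunfield of Thurston's leaf pocket theorem \cite[\S 5]{CD}. Lemma \ref{l.attract} is modeled on the transverse expansion in \cite[Theorem 5.5.8]{CalProm}. Recognizing the solvable case by counting fixed points in a leaf space goes back to Solodov and Barbot \cite{Barbot}.

\subsection{Organization of the paper}
Section \ref{s.fol} contains the preliminaries. Theorem \ref{teo.one} is then proved in three steps.

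\smallskip
$-$ \textbf{Horolike leaves} (\S\ref{s.horo}) $-$ A leaf $L$ of $\wcF_1$ is horolike if no curve of $\cG_L$ has a hyperbolic half plane on its positive side. This condition is closed, and a winding number argument shows that it holds in some leaf unless $\cG$ is uniformly quasigeodesic in $\cF_1$.

$-$ \textbf{Common transversals} (\S\ref{s.global}) $-$ If there is a horolike leaf, then any two leaves of $\wcF_1$ meet a common leaf of $\wcF_2$. In particular the leaf space of $\wcF_1$ is a line.

$-$ \textbf{At most one fixed point} (\S\ref{s.solv}) $-$ After collapsing the gaps of a minimal set in this line, the fixed points of a non trivial deck transformation are all attracting or all repelling. So there is at most one.

\smallskip
Apart from basic facts on foliations and on $\HH^2$, the proof uses four classical results, stated as Theorems \ref{t.novikov}, \ref{t.planes}, \ref{t.candel} and \ref{t.solodov}. No result of \cite{FP} is used.

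\section{Foliations}\label{s.fol}

Until the proof of Theorem \ref{teo.main} at the end of the paper, we work under the hypotheses of Theorem \ref{teo.one}. We put $\Gamma=\pi_1(M)$ and assume that $\Gamma$ is not abelian, since otherwise there is nothing to prove.

\subsection{Leaves and minimal sets}
As in \cite{FP}, foliations are of class $C^{0,1+}$, so their leaves are tangent to continuous plane fields. The manifold is covered by \emph{boxes}, in which $\cF_1$ and $\cF_2$ are two families of coordinate planes. Fix a Riemannian metric on $M$. We write $d$ for the distance in $\mt$ and $N_\eps(X)$ for the open $\eps$-neighborhood of $X$ in $\mt$. The leaves of $\wcF_1$ and $\wcF_2$ through a point $x$ are $L_x$ and $E_x$ respectively. Parametrized by arclength, the leaves of $\wcG$ are the orbits of a continuous flow $\phi_t$, and we call them \emph{orbits}.

A compact leaf of $\cF_i$ is foliated by $\cG$, so it is a torus. No cover of a torus is quasi-isometric to $\HH^2$. Hence $\cF_1$ has no compact leaves, and the next result applies to both foliations (see \cite[\S 9.1]{CC}).

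\begin{teo}[Novikov]\label{t.novikov}
Consider a transversely oriented Reebless foliation without sphere leaves in a closed oriented 3-manifold. In the universal cover, its leaves are properly embedded planes, and no transversal meets a leaf twice.
\end{teo}

Thus a leaf $F$ of $\wcF_i$ meets each box in at most one plaque, and it separates $\mt$ into two open sets $F^+$ and $F^-$, named by the transverse orientation. We write $F<F'$ if a positive transversal goes from $F$ to $F'$. This is a $\Gamma$-invariant partial order. If $F<F'$, then $F'\cup F'^+\subset F^+$ and $F\cup F^-\subset F'^-$. In particular,
\begin{equation}\label{eq.between}
\text{if $F_1<F<F_2$, every connected set meeting $F_1$ and $F_2$ meets $F$.}
\end{equation}

A \emph{minimal set} is a nonempty, closed, $\Gamma$-invariant union of leaves of $\wcF_1$ containing no smaller such union. We also regard it as a set of leaves. As $\cF_1$ has no compact leaves, no leaf of a minimal set is isolated in it.

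\begin{remark}\label{r.balls}
A closed $\Gamma$-invariant set which contains arbitrarily large balls of leaves of $\wcF_1$ contains a whole leaf, and hence a minimal set. Indeed, translate the centers into a compact set and take the leaf through one of their limit points.
\end{remark}

The next result goes back to Imanishi and Gabai. See \cite[Lemma 7.21]{CalBook} and \cite[\S 4]{Li}.

\begin{teo}\label{t.planes}
For a Reebless foliation without sphere leaves in a closed oriented 3-manifold with non abelian fundamental group, every minimal set contains a leaf fixed by a non trivial deck transformation.
\end{teo}

\subsection{Hausdorff leaf space}
For a leaf $F$ of one of the lifted foliations, let $I(F)$ be the set of leaves of the other one which meet $F$. The space $\cO_F$ is the Hausdorff leaf space of a foliation of the plane, so it is a line. The natural map $\cO_F\to I(F)$ is locally strictly increasing, hence strictly increasing. We identify $I(F)$ with this ordered line. For $F'\in I(F)$, the set $F\cap F'$ is therefore a single orbit, and its two sides in $F$ are the connected sets $F\cap F'^{\pm}$. A compact subset of $F$ meets only a bounded subset of $I(F)$.

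\begin{lema}\label{l.proper}
The following hold in every leaf $F$ of $\wcF_1$ or $\wcF_2$, with constants independent of $F$.
\begin{enumerate}
\item For each $C$ there is $\rho(C)$ such that $d_F(x,\phi_t x)\le C$ implies $|t|\le\rho(C)$.
\item For each $C$ there is $C'$ with the following property. If $\ell,\ell'$ are orbits in $F$ and $d_F(x,\ell')\le C$ for all $x\in\ell$, then $d_F(x',\ell)\le C'$ for all $x'\in\ell'$.
\item Each side of an orbit in $F$ contains arbitrarily large balls of $F$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) Suppose that $x_n$ and $y_n=\phi_{t_n}x_n$ are at leafwise distance at most $C$, with $|t_n|\to\infty$. After applying deck transformations and passing to a subsequence, $x_n\to x$ and $y_n\to y$, with $x,y$ in one leaf $F$. If $x$ and $y$ were on different orbits, some leaf in $I(F)$ would separate them. It would also separate $x_n$ from $y_n$ for large $n$, which is impossible for two points of an orbit. So $y=\phi_t x$ for some $t$, and both $\phi_t x_n$ and $\phi_{t_n}x_n$ tend to $y$. An orbit is an embedded line which meets a box in at most one segment. Hence $t_n-t$ is bounded, a contradiction.

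(ii) Parametrize both orbits by the flow, and choose $f:\ZZ\to\RR$ such that $d_F(\ell(k),\ell'(f(k)))\le C$. Put $D=\rho(2C+1)$. By (i),
\[
|f(k+1)-f(k)|\le D,\qquad\text{and}\qquad |f(j)-f(k)|\le D\ \Rightarrow\ |j-k|\le\rho(2C+D).
\]
So each of the two tails of $f$ tends to $+\infty$ or to $-\infty$, in steps of size at most $D$. The two limits differ, since otherwise $|f(j)-f(k)|\le D$ for some $j\le0$ and arbitrarily large $k$. Thus $f(\ZZ)$ is $D$-dense in $\RR$, and we can take $C'=C+D$.

(iii) Otherwise one side of an orbit $\ell$ lies within some distance $C$ of $\ell$. By (ii), every orbit in that side passes within $C'$ of $\ell(0)$. But these orbits form an unbounded subset of $I(F)$.
\end{proof}

\subsection{Foliations by Gromov hyperbolic leaves}
We only need the geometry of $\cF_1$, so we may choose a convenient metric on its leaves (see \cite{Candel} and \cite[\S 7.1]{CalBook}).

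\begin{teo}[Candel]\label{t.candel}
A foliation of a closed 3-manifold by Gromov hyperbolic leaves carries a leafwise metric of curvature $-1$ which varies continuously over the manifold.\footnote{One first makes the leaves smooth by a homeomorphism of $M$ \cite{CalSmooth}. Only the resulting distance functions on the leaves are used here, and these can be pulled back.}
\end{teo}

From now on, $d_L$ denotes this distance for $L\in\wcF_1$. By compactness of $M$ it is uniformly quasi-isometric to the old one, so neither Lemma \ref{l.proper} nor the quasigeodesic property is affected. Each $L\in\wcF_1$ is now isometric to $\HH^2$, with circle at infinity $S^1(L)$. In such a leaf, \emph{lines}, \emph{rays} and segments $[a,b]$ are geodesic, and a \emph{half plane} is an open side of a line. We write $B(x,R)$ for the open ball in $L_x$. Using a finite cover of $M$ by small boxes, fix $\eps_0>0$ such that
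\begin{equation}\label{eq.eps}
\begin{gathered}
\text{if $d(x,y)<2\eps_0$, then $E_y$ meets $B(x,1)$;}\\
\text{if in addition $y\in L_x$, then $y\in B(x,1)$.}
\end{gathered}
\end{equation}
Two sets are \emph{$\eps$-close} if their Hausdorff distance in $\mt$ is less than $\eps$.

\begin{lema}\label{l.shadow}
For each $\eps>0$ there is $\delta=\delta(\eps)\in(0,\eps]$ with the following property. If a line (resp. ray) $g$ is contained in $N_\delta(L')$, with $L'\in\wcF_1$, then some line (resp. ray) of $L'$ is $\eps$-close to $g$.
\end{lema}

\begin{proof}
For integer times $k$ choose $x_k\in L'$ with $d(x_k,g(k))<\delta$. The leafwise metric is continuous, $M$ is compact, and $L'$ meets each box in at most one plaque. So, as $\delta\to0$, we have $d_{L'}(x_k,x_{k+1})\to1$ and $d_{L'}(x_k,x_{k+2})\to2$, and the segment $[x_k,x_{k+1}]$ approaches $g([k,k+1])$, all uniformly in $g$, $L'$ and $k$. The broken geodesic through the $x_k$ then has sides of length near $1$ and angles near $\pi$. In $\HH^2$ such a path lies at small Hausdorff distance from a line (resp. ray).
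\end{proof}

\begin{defi}
A line or ray in $L\in\wcF_1$ is an \emph{$\eps$-marker} if it is contained in $N_\eps(L')$ for every $L'$ in some neighborhood of $L$ in the leaf space of $\wcF_1$.
\end{defi}

\begin{remark}\label{r.join}
If two distinct points of $S^1(L)$ are endpoints of $\eps$-markers, the line joining them is a $2\eps$-marker. Indeed, outside a compact segment it lies within $\eps$ of those markers, and a compact segment lies within $\eps$ of every leaf near $L$.
\end{remark}

\subsection{Closed geodesics}\label{ss.closed}
Suppose that $\gamma\in\Gamma\setminus\{\mathrm{id}\}$ fixes $L\in\wcF_1$. Its displacement in $L$ is bounded away from zero because $M$ is compact, so $\gamma$ translates along an axis $A\subset L$. Fix $p\in A$ and put
\[
\sigma=[p,\gamma p],\qquad A^+=\bigcup_{n\ge0}\gamma^n\sigma .
\]
The next lemma is used twice: to produce markers, and in the last step of the proof.

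\begin{lema}\label{l.axis}
Suppose that $L$ lies in a minimal set which accumulates on $L$ from above, and that there are leaves $L'>L$ arbitrarily near $L$ with $\gamma L'\ge L'$. Then for every $\eps>0$ there are $h\in\Gamma$ and a ray $r\subset hL$ such that
\begin{enumerate}
\item $r$ is $\eps$-close to $A^+$ and is a $2\eps$-marker;
\item the endpoint of $r$ is not an endpoint of $hA$.
\end{enumerate}
The same holds with the order on the leaves of $\wcF_1$ reversed.
\end{lema}

\begin{proof}
Let $\delta=\delta(\eps)$. Take $L'$ as in the statement, so near $L$ that $\sigma\subset N_\delta(F)$ for every leaf $F$ in the open interval $J=(L,L')$. Since $\gamma^{-1}J\subset J$, we get $A^+\subset N_\delta(F)$ for all $F\in J$. By Lemma \ref{l.shadow}, each $F\in J$ contains a ray $r_F$ which is $\eps$-close to $A^+$. It is a $2\eps$-marker, because $J$ is a neighborhood of $F$.

The axis $A$ projects to a closed curve in $M$, so only a finite number $k$ of its translates meet $N_{2\eps}(p)$. By minimality, $J$ contains infinitely many translates of $L$. Choose $k+1$ distinct ones $F_i=h_iL$. Suppose that each $r_{F_i}$ shares an endpoint with $h_iA$, and so is asymptotic to it. Then, for large $n$, the $k+1$ distinct lines $h_iA$ all meet $N_{2\eps}(\gamma^np)$. Applying $\gamma^{-n}$ contradicts the definition of $k$.
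\end{proof}

\subsection{Markers}\label{ss.markers}
The following is a form of the leaf pocket theorem. We include a proof because the statement in \cite{CD} assumes that $M$ is atoroidal.

\begin{prop}\label{p.markers}
For every $\eps>0$, every half plane in a leaf of $\wcF_1$ contains a line which is an $\eps$-marker.
\end{prop}

\begin{proof}
We first find markers in an arbitrary minimal set. By Theorem \ref{t.planes}, one of its leaves is fixed by some $\gamma\neq\mathrm{id}$. The minimal set accumulates on this leaf from at least one side, and on that side Lemma \ref{l.axis} applies to $\gamma$ or to $\gamma^{-1}$. The resulting rays $r$ and $h\gamma h^{-1}r$ are $2\eps$-markers in the same leaf, with distinct endpoints. By Remark \ref{r.join}, and since $\eps$ is arbitrary, every minimal set contains $\delta$-marker lines for all $\delta>0$.

Now let $P$ be a half plane in a leaf $L$, let $\eps\le\eps_0$, and put $\delta=\delta(\eps)$. By Remark \ref{r.balls}, the closure of $\Gamma P$ contains a minimal set, and hence a $\delta$-marker line $g$. Translates of $P$ pass arbitrarily near a given point of $g$. So, after replacing $g$ by a translate, there is $x\in P$ with $d(x,g)<\eps$, and $g\subset N_\delta(L')$ for all $L'$ in a neighborhood of $L$. Lemma \ref{l.shadow} gives a line in $L$ which is $\eps$-close to $g$. This line is a $2\eps$-marker, and it meets $B(x,1)$ by \eqref{eq.eps}.

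Applying this to a half plane deep inside a given one, we see that every half plane of $L$ meets a $2\eps$-marker line. A line which meets a half plane has an endpoint in its open arc at infinity. So the endpoints of $2\eps$-markers are dense in $S^1(L)$. By Remark \ref{r.join}, every half plane contains a $4\eps$-marker line, and $\eps$ was arbitrarily small.
\end{proof}

\section{Non quasigeodesic implies horolike leaves}\label{s.horo}

The model for the next definition is the foliation of $\HH^2$ by concentric horocycles, with the horoballs as positive sides.

\begin{defi}
A leaf $L\in\wcF_1$ is \emph{horolike} if there is no $E\in I(L)$ for which $L\cap E^+$ contains a half plane.
\end{defi}

This notion is $\Gamma$-invariant. It depends on the transverse orientation of $\cF_2$.

\begin{lema}\label{l.down}
Let $L$ be horolike, and let $c:\RR\to L$ be a curve whose ends converge to two distinct points of $S^1(L)$. Then $c$ meets $E^-$ for every $E\in I(L)$.
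\end{lema}

\begin{proof}
The endpoints of $c$ cut $S^1(L)$ into two arcs. Next to each arc choose a half plane disjoint from $c$, so that $c$ separates these two half planes. They are open and neither is contained in $E^+$, so both meet $L\cap E^-$. This set is connected, so it meets $c$.
\end{proof}

The point of the definition is that its failure can be detected along a marker, and so passes to nearby leaves.

\begin{lema}\label{l.open}
If $L_p$ is not horolike, there is $R>0$ such that every point $q$ in a neighborhood of $p$ in $\mt$ has the following property:
\begin{equation}\label{eq.R}
\text{some $E\in\wcF_2$ and some line $g\subset L_q\cap E^+$ both meet $B(q,R)$.}
\end{equation}
In particular, the union of the horolike leaves is closed.
\end{lema}

\begin{proof}
Take $E\in I(L_p)$ and a half plane $P\subset L_p\cap E^+$. By Proposition \ref{p.markers} there is a $\delta(\eps_0)$-marker line $g_0$ whose $1$-neighborhood in $L_p$ is contained in $P$. Choose $R$ so that $B(p,R-1)$ meets both $E$ and $g_0$.

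Let $q$ be near $p$. By Lemma \ref{l.shadow}, $L_q$ contains a line $g$ which is $\eps_0$-close to $g_0$. For $y\in g$ the leaf $E_y$ meets $P$, by \eqref{eq.eps}, and so $E_y\subset E^+$. Hence $g\subset E^+$. By continuity, $B(q,R-1)$ meets $E$ and $N_{\eps_0}(g_0)$. So $B(q,R)$ meets $g$, again by \eqref{eq.eps}. This proves \eqref{eq.R}, and Lemma \ref{l.down} then shows that $L_q$ is not horolike.
\end{proof}

\begin{prop}\label{p.qg}
If there are no horolike leaves for either transverse orientation of $\cF_2$, then $\cG$ is uniformly quasigeodesic in $\cF_1$.
\end{prop}

\begin{proof}
By Lemma \ref{l.open} and compactness of $M$, there is a single $R$ for which \eqref{eq.R} holds at all $q\in\mt$ and for both orientations. Let $a,b$ be points of an orbit $\ell=L\cap E_0$, with $L\in\wcF_1$ and $E_0\in\wcF_2$. We claim that $B=B(x,2R)$ meets $\ell$ for every $x\in[a,b]$.

Suppose not. Choosing the orientation, we may assume that $B\subset E_0^+$. Consider the loop formed by $[a,b]$ and the arc of $\ell$ from $b$ to $a$. It meets $B$ exactly in a diameter, so its winding numbers around the two open half disks of $B$ differ by one. One of these half disks, call it $D$, therefore lies in a bounded component of the complement of the loop.

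The half disk $D$ contains a ball $B(q,R)$. Take $E$ and $g$ as in \eqref{eq.R}. Since $E\in I(L)$ meets $E_0^+$, we have $E>E_0$. Thus $g\subset E^+\subset E_0^+$, and $g$ is disjoint from $\ell$. On the other hand, both rays of $g$ from a point of $g\cap D$ must meet the loop. So $g$ meets $[a,b]$ twice, and it is the line through $a$ and $b$. That line misses $D$. This contradiction proves the claim.

Now cut $[a,b]$ into at most $d_L(a,b)+1$ pieces of length at most $1$, and move each interior division point to $\ell$ by less than $2R$. By Lemma \ref{l.proper}(i), consecutive points bound arcs of $\ell$ of length at most $\rho(4R+1)$. So the arc of $\ell$ from $a$ to $b$ has length at most $\rho(4R+1)\,(d_L(a,b)+1)$.
\end{proof}

\section{From a minimal set to the whole foliation}\label{s.global}

Assume from now on that $\cG$ is not uniformly quasigeodesic in $\cF_1$. By Proposition \ref{p.qg}, we can choose the transverse orientation of $\cF_2$ so that horolike leaves exist. By Lemma \ref{l.open}, there is a minimal set $\Lambda$ made of horolike leaves. The goal of this section is the following.

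\begin{prop}\label{p.common}
Any two leaves of $\wcF_1$ meet a common leaf of $\wcF_2$. In particular, the leaf space of $\wcF_1$ is homeomorphic to $\RR$.
\end{prop}

Call two leaves $L,L'$ of $\Lambda$ \emph{equivalent} if the ordered lines $I(L)$ and $I(L')$ have a common nonempty initial segment. Initial segments of a line are nested. So this is an equivalence relation, and finitely many equivalent leaves always meet a common leaf of $\wcF_2$. By \eqref{eq.between}, the set $I(L)\cap I(L')$ is an interval in each of the two lines. Hence $L$ and $L'$ are equivalent exactly when this interval is unbounded below in both, and it is then an initial segment of both.

\begin{lema}\label{l.class}
Each equivalence class is open and closed in $\Lambda$.
\end{lema}

\begin{proof}
It is enough to show that classes are open. Let $L\in\Lambda$ and let $g\subset L$ be a $\delta(\eps_0)$-marker line. Every $L'\in\Lambda$ near $L$ contains a line $g'$ which is $\eps_0$-close to $g$. By \eqref{eq.eps}, each leaf of $\wcF_2$ which meets $g$ or $g'$ belongs to $I(L)\cap I(L')$. Lemma \ref{l.down}, applied to $g$ and to $g'$, shows that this set is unbounded below in $I(L)$ and in $I(L')$.
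\end{proof}

\begin{lema}\label{l.return}
There is $C>0$ such that every point $p\in\Lambda$ is joined, by a path in $E_p$ of length less than $C$, to a leaf $L'>L_p$ equivalent to $L_p$. The same holds with $L'<L_p$.
\end{lema}

\begin{proof}
The two statements are symmetric, and we prove the first. Let $V_C$ be the set of points $p\in\Lambda$ for which such a path exists. The path can be prolonged slightly so that it crosses $L'$, and then pushed to nearby leaves of $\wcF_2$. Together with Lemma \ref{l.class}, this shows that $V_C$ is open in $\Lambda$. These sets are $\Gamma$-invariant and increase with $C$. By compactness of $M$, it suffices to show that the closed invariant set $Z=\Lambda\setminus\bigcup_C V_C$ is empty.

Suppose that $p\in Z$, and let $L'>L_p$ be equivalent to $L_p$. The initial segment $I(L_p)\cap I(L')$ of $I(L_p)$ does not contain $E_p$, so it contains no leaf above $E_p$. As this holds for every such $L'$, we get $L_p\cap E_p^+\subset Z$. By Lemma \ref{l.proper}(iii) and Remark \ref{r.balls}, $Z$ contains a minimal set, so $Z=\Lambda$.

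However, $\Lambda$ has no isolated leaves, so Lemma \ref{l.class} provides two distinct equivalent leaves. They meet a common leaf of $\wcF_2$, and so the lower of the two is not contained in $Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.common}]
Let $U\subset\mt$ be the union of the leaves in one equivalence class. It is closed by Lemma \ref{l.class}. Let $\Omega$ be the union of the leaves of $\wcF_2$ which meet $U$. It is open by transversality, and we show that it is also closed.

Let $q\in\Omega$ and $E=E_q$. The leaves of $U$ form a nonempty closed subset of the line $I(E)$, with no maximum and no minimum by Lemma \ref{l.return}. This subset is therefore unbounded in both directions. Let $L$ be its largest element with $L\le L_q$. By Lemma \ref{l.return}, each point of the orbit $L\cap E$ is joined in $E$, by a path of length less than $C$, to a leaf of $U$ above $L$. That leaf is above $L_q$, so the path meets the orbit $L_q\cap E$. Lemma \ref{l.proper}(ii) now gives $d_E(q,L\cap E)\le C'$.

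Thus $\Omega$ is the set of points joined to the closed set $U$ by a path of length at most $C'$ in a leaf of $\wcF_2$. This set is closed, and so $\Omega=\mt$.

In particular, the unboundedness just proved holds in every $I(E)$, so every leaf of $\wcF_1$ lies between two leaves of $U$. Given two leaves of $\wcF_1$, the four leaves of $U$ obtained in this way meet a common leaf $E\in\wcF_2$. By \eqref{eq.between}, $E$ meets the two given leaves.

Finally, the leaf space of $\wcF_1$ is a simply connected 1-manifold in which any two points lie in an open interval $I(E)$. It is therefore Hausdorff, and homeomorphic to $\RR$.
\end{proof}

\section{Solvable fundamental group}\label{s.solv}

We keep the minimal set $\Lambda$ of the previous section, and study how $\Gamma$ acts on it.

\subsection{Fixed leaves}

\begin{lema}\label{l.sign}
Let $\gamma\in\Gamma\setminus\{\mathrm{id}\}$. After replacing $\gamma$ by $\gamma^{-1}$ if necessary, $\gamma E>E$ for every $E\in\wcF_2$ which meets a leaf of $\Lambda$ fixed by $\gamma$.
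\end{lema}

\begin{proof}
Let $L\in\Lambda$ be fixed by $\gamma$. If $\gamma$ fixed some $E\in I(L)$, it would translate the orbit $L\cap E$ along itself. This orbit would join the two endpoints of the axis of $\gamma$ without meeting $E^-$, contrary to Lemma \ref{l.down}. So $\gamma$ moves all of the line $I(L)$ in one direction. By Proposition \ref{p.common} any two such lines intersect, so the direction does not depend on $L$.
\end{proof}

\begin{lema}\label{l.attract}
Let $\gamma$ be normalized as in Lemma \ref{l.sign}, and let $L\in\Lambda$ be fixed by $\gamma$. On each side from which $\Lambda$ accumulates on $L$, we have $\gamma^nL'\to L$ as $n\to+\infty$ for all leaves $L'$ near $L$.
\end{lema}

\begin{proof}
Say that $\Lambda$ accumulates on $L$ from above, the other case being symmetric. It is enough to show that $\gamma L'<L'$ for all $L'>L$ near $L$. If this fails, Lemma \ref{l.axis} applies, and we use its notation.

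Choose $E\in I(L)$ with $\sigma\subset E^+$. Take $\eps$ so small that $N_\eps(\sigma)\subset E^+$, and that every leaf of $\wcF_1$ which meets $N_\eps(p)$ also meets $E$. Since $\gamma E>E$, we have $\gamma(E^+)\subset E^+$, and so $N_\eps(A^+)\subset E^+$. Let $h$ and $r$ be given by Lemma \ref{l.axis} for this $\eps$. Then
\[
r\subset E^+,\qquad hA^+\subset (hE)^+,\qquad E,\ hE\in I(hL).
\]
Join the initial points of the rays $r$ and $hA^+$ by a segment. This gives a curve in $hL$ with two distinct endpoints at infinity, which is contained in $E'^+$ for every low enough $E'\in I(hL)$. As $hL$ is horolike, this contradicts Lemma \ref{l.down}.
\end{proof}

\subsection{Completion of the proofs}
The last ingredient is an extension of H\"older's theorem on free actions. Proofs can be found in \cite{Barbot} and \cite{FF}.

\begin{teo}[Solodov]\label{t.solodov}
A group of orientation preserving homeomorphisms of $\RR$ in which every non trivial element has at most one fixed point is metabelian.
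\end{teo}

\begin{proof}[Proof of Theorem \ref{teo.one}]
Suppose that $\cG$ is not uniformly quasigeodesic in $\cF_1$, and let $\Lambda$ be as in \S\ref{s.global}. By Proposition \ref{p.common} and its proof, the leaf space of $\wcF_1$ is a line in which $\Lambda$ is unbounded in both directions. Moreover, $\Lambda$ is closed and has no isolated points. Collapse the closure of each complementary interval of $\Lambda$ to a point. The quotient $X$ is again a line, on which $\Gamma$ acts preserving orientation.

Let $\gamma\neq\mathrm{id}$ be normalized as in Lemma \ref{l.sign}, and suppose that $\gamma$ fixes $x\in X$. The preimage of $x$ is an interval of leaves $[L_-,L_+]$, possibly a single leaf. Both $L_-$ and $L_+$ belong to $\Lambda$ and are fixed by $\gamma$. Also, $\Lambda$ accumulates on $L_+$ from above and on $L_-$ from below. By Lemma \ref{l.attract}, $x$ is an attracting fixed point of $\gamma$.

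So all the fixed points of $\gamma$ in $X$ are attracting. The basin of one of them is an open interval, and a finite endpoint of this interval would be a fixed point which is not attracting. Hence the basin is all of $X$, and $\gamma$ has at most one fixed point. In particular the action on $X$ is faithful, and $\Gamma$ is metabelian by Theorem \ref{t.solodov}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.main}]
Consider the homomorphism $\pi_1(M)\to(\ZZ/2\ZZ)^3$ given by the orientation of $M$ and the two transverse orientations. Its kernel is not solvable, since $\pi_1(M)$ is not. Passing to the corresponding cover changes nothing in $\mt$, so we may assume that $M$ is oriented and that both foliations are transversely oriented. As in \S\ref{s.fol}, neither foliation has a compact leaf, so both are Reebless.

If all the spaces $\cO_L$ are Hausdorff, apply Theorem \ref{teo.one} to $(\cF_1,\cF_2)$ and to $(\cF_2,\cF_1)$. It follows that $\cG$ is uniformly quasigeodesic in both foliations.

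Conversely, suppose that $\cG$ is uniformly quasigeodesic in both foliations. Let $x_n\to x$ and $\phi_{t_n}x_n\to y$ in a leaf $L$ of $\wcF_1$ or $\wcF_2$. The distances $d_L(x_n,\phi_{t_n}x_n)$ are bounded, so the times $t_n$ are bounded. Thus $y=\phi_tx$ for a limit point $t$ of the $t_n$. A sequence of orbits in $L$ therefore has at most one limit, and $\cO_L$ is Hausdorff.
\end{proof}

\end{document}
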